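\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\mathcal{S}}

\begin{document}
\title{Maximal violation of a chained Leggett-Garg inequality\\ and the exact invasiveness of weak measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-measurement Leggett-Garg violation at measurement strength $K$ can be explained by a meter that alters the underlying state of a photon in a fraction of about $K$ of the runs. We derive a chained inequality for the same meter and one memory qubit. Quantum mechanics violates it up to the algebraic maximum at every nonzero strength, and the certified fraction of invasive measurements tends to one. For pure inputs this happens exactly when the input admits a strange weak value. We also determine the least invasiveness that a hidden-variable model must ascribe to an arbitrary quantum measurement, and to a noisy weak measurement of a mixed polarization state. An exact trade-off follows: at fixed strength, lowering the observable disturbance raises the hidden one.
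\end{abstract}
\maketitle

Can a system be observed and yet be left as it was? The Leggett-Garg inequality (LGI) turns this question into an experiment, by bounding the correlations of a system that has definite properties and is measured noninvasively \cite{LG}. Weak measurements \cite{AAV} are natural candidates for such a test, since their observable back action can be made as small as desired. Goggin \emph{et al.} \cite{Goggin} violated a generalized LGI \cite{Jordan} with a weak measurement of photon polarization, and confirmed that the violations coincide with strange weak values \cite{Williams}. They closed by asking for a test of one assumption without the other. Here we give a quantitative test of noninvasiveness alone. The three-measurement scheme certifies an invasive fraction that vanishes with the strength, whereas ours certifies a fraction approaching one with the same meter. We then find the exact minimum invasiveness for imperfect meters and for general measurements. All of our results are theoretical.

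Much has been clarified since that experiment. Noninvasiveness by itself implies the LGI \cite{Maroney}, and it is refuted by any observable disturbance \cite{Kofler}. Strong measurements on large systems can approach the algebraic maximum of the LGI \cite{Budroni}, and a second weak detector can replace the calibration of the meter \cite{Rybotycki}. For sufficiently weak measurements, strange weak values prove contextuality \cite{Pusey} (see also \cite{Ipsen}). The closest quantitative result is the noise-robust form of this theorem by Kunjwal, Lostaglio and Pusey \cite{KLP}. It shows that a calibrated meter must alter the underlying state with probability of order $K$, although the observable disturbance is of order $K^2$.

A different line of work concerns the reality of the quantum state. Distinct pure states have disjoint hidden-variable distributions if independent preparations have independent hidden states \cite{PBR}. Saha \emph{et al.} \cite{Saha} recently reached the same conclusion for models that give each pure state a single distribution and represent channels into arbitrarily large dimension. Under either set of hypotheses, an ideal measurement that changes the state vector is always invasive, so that qualitative statement is not new. However, the overlap bound of Ref.~\cite{PBR} is $2\epsilon^{1/m}$ for $m$ systems and error $\epsilon$, which calls for exponentially small errors. Ref.~\cite{Saha} shows that in any fixed dimension all sufficiently close pure states can overlap. Our inequality needs neither set of hypotheses, uses a fixed dimension at every strength, and contains the observed error with coefficient one. Our second result covers mixed states, which those theorems do not treat.

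We work with ontological models \cite{Spekkens}. Everything that the apparatus carries from one stage to the next is described by a state $\lambda$ in an arbitrary standard Borel space. Each stage computes its outcome and the new state from the old state, its setting and a fresh random seed. The rules may vary in time and may correlate successive photons. The experimenter's random choices are independent of the initial state and the seeds. The record of earlier choices and readings affects later stages only through their settings. We do not assume that the polarization has a definite value.

A run consists of $m$ rounds. In each round a photon is prepared, the meter is switched on or left off, and the photon is processed further. Given $\lambda$ and the seeds, both alternatives are defined, including the reading that the meter would give. We call the round \emph{noninvasive} if the two alternatives leave the same state, and \emph{invasive} otherwise. If an idle meter does nothing, noninvasive means that the measurement leaves $\lambda$ unchanged. Let $I$ be the expected fraction of invasive rounds. Let $J$ be the supremum, over rounds and over the state before that round's photon is prepared, of the probability that the round is invasive. Then $I\leqslant J$, with equality for independent, identical rounds.

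The meter of Ref.~\cite{Goggin} has readings $b=\pm1$ and Kraus operators
\begin{equation}
M_b=\tfrac{1}{\sqrt2}\left(\cos\tfrac{\delta}{2}+b\sin\tfrac{\delta}{2}\,\St_1\right),\qquad K=\sin\delta .
\label{eq:kraus}
\end{equation}
Here $\St_1$ and $\St_2$ are the Stokes operators with eigenstates $\ket H,\ket V$ and $\ket D,\ket A$, respectively. If the reading is ignored, the meter applies $\St_1$ with probability $\Delta=\sin^2(\delta/2)\approx K^2/4$ and otherwise does nothing. We call $\Delta$ the observable disturbance. A transformation-noncontextual model needs only $J\leqslant\Delta$ \cite{KLP}.

In the three-measurement test, a preparation and the meter are followed by a projective measurement with outcome $c=\pm1$. The correlation function is
\begin{equation}
B=\av{(b/K)(1+c)-c}=1+2P(c{=}1)(w-1),
\label{eq:B}
\end{equation}
where the weak value $w$ is the mean of $b/K$ given $c=1$. Suppose for the moment that the idle meter does nothing, and that the meter is calibrated, so that $|\av b_\lambda|\leqslant K$ for every $\lambda$. Replacing $c$ by its value with the meter off then gives an average of at most 1. The replacement matters only in invasive runs, where it changes the averaged quantity by at most $2(1+K)/K$. Hence $I\geqslant K(B-1)/(2+2K)$, a bound of the kind found in Ref.~\cite{KLP}. The reported maxima \cite{Goggin}, $B=1.312$ at $K=0.5445$ and $B=1.436$ at $K=0.1598$, correspond to invasive fractions of about $5.5\%$ and $3.0\%$.

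No analysis of this scheme can do better than order $K$. To see this, let $\lambda$ consist of the Poincar\'e vector $\mathbf p$ of the pure input and a unit vector $\mathbf u$ with density $\max(\mathbf p\cdot\mathbf u,0)/\pi$. An analyzer along $\mathbf e$ returns the sign of $\mathbf e\cdot\mathbf u$, which reproduces the Born rule \cite{KS}. The densities for $\mathbf p$ and $\mathbf p'$ are ordered on each hemisphere about $\pm(\mathbf p-\mathbf p')$, so their total variation distance is $|\mathbf p-\mathbf p'|/2$.

Let the meter read $b$ with probability $(1+bK\operatorname{sgn}u_1)/2$. Conditioning on $b$ moves the density by an average distance $K(1-\av{\St_1}^2)/2$. The density of the correct output state lies at an average distance of at most $\sqrt\Delta$ from that of the input, because the mean infidelity is at most $\Delta$. An optimal coupling therefore produces the correct output with
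\begin{equation}
I\leqslant K/2+\sqrt\Delta\approx K .
\label{eq:ceiling}
\end{equation}

To pass this ceiling we let the back action of many measurements accumulate in a memory qubit. Write $\ket\phi=\cos\frac\phi2\ket D+\sin\frac\phi2\ket A$ for a linear polarization, and use the circular basis $\ket{R},\ket{L}=(\ket D\pm i\ket A)/\sqrt2$. For any qubit state $\rho$ define
\begin{equation}
z=2\bra L\rho\ket R=\av{\St_2}+i\av{\St_1},
\end{equation}
so that $z=e^{i\phi}$ for $\ket\phi$. To \emph{store} a photon, apply a controlled-NOT in the circular basis from the memory to the photon, and measure the photon in that basis. Call the outcome $s=+1$ for $R$ and $s=-1$ for $L$. The unnormalized $z$ of the memory is multiplied by the photon's $z/2$ if $s=+1$, and by $z^*/2$ if $s=-1$. In particular, storing $\ket\phi$ turns the memory from $\ket\Phi$ into $\ket{\Phi+s\phi}$. This gate is that of Ref.~\cite{Vidal}, and the summation of small phases is familiar from bounds on classical communication and memory \cite{Buhrman,Galvao,Brierley}.

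First take $K=\sin(\pi/N)$ for an integer $N\geqslant2$. The memory and all photons are prepared in $\ket D$. In round $t$ a fair coin $x_t\in\{0,1\}$ decides whether the meter is off or on, and the photon is then stored. Since $M_b\ket D\propto\ket{b\pi/N}$, the memory ends in $\ket{\pi X/N}$, where
\begin{equation}
X=\sum_{t=1}^m x_ts_tb_t=Nk+r,\qquad 0\leqslant r<N,
\label{eq:count}
\end{equation}
with $k$ and $r$ integers. The final analyzer is given the setting $r$. It returns $c=+1$ for $\ket{\pi r/N}$ and $c=-1$ for the orthogonal state. The chained correlation function is
\begin{equation}
B_m=\av{(-1)^kc},
\end{equation}
and quantum mechanics predicts the algebraic maximum $B_m=1$. Our first result is that \emph{every ontological model satisfies}
\begin{equation}
B_m\leqslant I+\frac{N^2}{m}.
\label{eq:main}
\end{equation}

The proof is a reflection argument. Fix the initial state and all seeds, so that a run is a function of $x_1,\dots,x_m$. Whether round $t$ is noninvasive depends only on earlier choices, and so does the potential reading $b_t$. In a noninvasive round, $s_t$ and the next state do not depend on $x_t$ either. By induction, flipping $x_t$ in any set of noninvasive rounds leaves every state, every $b_t$ and $s_t$, and the set of noninvasive rounds unchanged.

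Assign to each noninvasive round the step $\varepsilon_t=s_tb_t(2x_t-1)$. Given the earlier choices, this is a fair sign. Flipping $x_t$ reverses it and changes $X$ by $-\varepsilon_t$. Let $n$ be the number of noninvasive rounds. Their steps, continued with independent fair signs, form a simple random walk. Let $\tau$ be the number of steps that it takes to reach $\pm N$. The squared position minus the number of steps is a martingale, so $\av\tau=N^2$.

If $\tau\leqslant n$, flip the choices in the first $\tau$ noninvasive rounds. This preserves $\tau$ and $n$, so it pairs off equally likely runs. It changes $X$ by $\pm N$, which preserves $r$ and reverses $(-1)^k$. The analyzer receives the same state and setting in both runs, and returns the same $c$. These runs therefore cancel, and
\begin{equation}
B_m\leqslant P(\tau>n).
\label{eq:reflect}
\end{equation}
The quantity $1-n/m+\tau/m$ is nonnegative, and it exceeds 1 when $\tau>n$. Its mean is $I+N^2/m$, which proves Eq.~\eqref{eq:main}.

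The same argument gives the optimal bound. Since flips preserve $n$, all $2^n$ sign sequences are equally likely given $n$. Thus Eq.~\eqref{eq:reflect} reads $B_m\leqslant\av{g(n)}$, where $g(n)$ is the probability that a simple walk stays inside $(-N,N)$ for $n$ steps. This is attained for any distribution of $n$. Let the model select the noninvasive rounds in advance and remember everything except the choices in those rounds. From $r$ it learns the end point of the walk modulo $2N$. It answers as though that point lay in $(-N,N]$, which is correct whenever $\tau>n$, and the other runs cancel. The largest $B_m$ at given $I$ is therefore the upper concave envelope of the points $(1-n/m,g(n))$.

Because $g(n)<1$ for $n\geqslant N$, the ideal value $B_m=1$ allows at most $N-1$ noninvasive rounds, however long the run. For example, $N=20$ gives $K=0.156$, within the uncertainty of the weaker setting of Ref.~\cite{Goggin}. An ideal chain of 400 rounds then forces $I>0.95$, while $\Delta=0.006$ and the ceiling \eqref{eq:ceiling} is $0.16$. This is a temporal counterpart of the vanishing local fraction of the singlet \cite{EPR2}.

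The chain extends to every $K>0$ and every pure input $\ket\psi$ other than $\ket H$ and $\ket V$. The normalized outputs $\ket{\psi_\pm}\propto M_\pm\ket\psi$ then differ from $\ket\psi$, so we can choose $N\geqslant 2$ with $|\av{\psi|\psi_\pm}|\leqslant\cos(\pi/2N)$. For each $\ell=\pm1$ there is a channel $\mathcal C_\ell$ taking $\ket\psi$ to $\ket D$ and $\ket{\psi_\ell}$ to $\ket{\pi/N}$. One attaches ancilla states that make up the inner product, and discards them \cite{Chefles}. Before storing each photon, choose uniformly among three options: meter on followed by $\mathcal C_b$, meter off followed by $\mathcal C_+$, and meter off followed by $\mathcal C_-$. With $X=\sum_tx_ts_t$, quantum mechanics again gives $B_m=1$.

In a noninvasive round, the options ``on'' and ``off followed by $\mathcal C_{b_t}$'' lead to the same later states. Give these the step $s_t(2x_t-1)$, give the third option the step 0, and let the reflection exchange the first two. The proof goes through with step variance $2/3$, so $\av\tau=3N^2/2$ and
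\begin{equation}
B_m\leqslant I+\frac{3N^2}{2m}.
\label{eq:general}
\end{equation}

This sharpens the correspondence of Refs.~\cite{Williams,Goggin} into an all-or-nothing law. \emph{For $0<K<1$ and a pure input, the following are equivalent: some post-selection gives a strange weak value; some final measurement gives $B>1$; and the quantum predictions force $I\to1$ as $m\to\infty$. When they fail, there is a model with $I=0$.} Indeed, for $\ket H$ or $\ket V$ the meter preserves the state vector. Then $w=\pm1$, Eq.~\eqref{eq:B} gives $B\leqslant1$, and taking $\lambda$ to be the quantum state gives $I=0$. For any other input $\ket{\psi_+}$ and $\ket{\psi_-}$ differ. Post-selecting the state orthogonal to $\ket{\psi_-}$ gives $w=1/K>1$ and hence $B>1$, while Eq.~\eqref{eq:general} gives $I\to1$.

Real sources and meters produce mixed states, and then some measurements can be noninvasive. We now determine how many. Let $\rho$ be the state with the meter off. Let $\rho_b$ be the unnormalized output for reading $b$, with finitely many readings and $\sum_b\tr\rho_b=1$. Define their common weight
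\begin{equation}
\Omega=\max\Big\{\sum_b\tr\sigma_b:\ 0\leqslant\sigma_b\leqslant\rho_b,\ \sum_b\sigma_b\leqslant\rho\Big\}.
\label{eq:primal}
\end{equation}
Consider models that reproduce quantum mechanics for chains of every length, with arbitrary processing after the meter, and take $J$ over all such chains. Our second result is that \emph{the least possible value of $J$ is}
\begin{equation}
J_{\min}=1-\Omega
\label{eq:exact}
\end{equation}
\emph{in each of three cases: (a) $\rho$ and all $\rho_b$ are real $2\times2$ matrices; (b) $\rho$ is pure; (c) there is only one reading. Cases (b) and (c) hold in any finite dimension.} Case (a) includes the meter \eqref{eq:kraus} with any mixed input, after a phase shift between $\ket H$ and $\ket V$.

A model with $J=1-\Omega$ always exists. With probability $\tr\sigma_b$ the source emits a state proportional to $\sigma_b$, together with a hidden flag $b$. The meter reports the flag and changes nothing. With the remaining probability the source emits a state proportional to $\rho-\sum_b\sigma_b$. The meter then reports $b$ with probability $\tr(\rho_b-\sigma_b)/(1-\Omega)$ and substitutes a state proportional to $\rho_b-\sigma_b$. All other stages follow the quantum rules. Equation \eqref{eq:exact} says that no hidden variables improve on this splitting of density matrices.

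For the converse we use semidefinite duality, which applies because the following program is strictly feasible:
\begin{equation}
\begin{split}
\Omega=\inf\Big\{&\tr Y_0\rho+\sum_b\tr Y_b\rho_b:\\
&Y_0\geqslant0,\ Y_b\geqslant0,\ Y_0+Y_b\geqslant1\Big\}.
\end{split}
\label{eq:dual}
\end{equation}
The index 0 stands for ``off'' and is not a reading.

We first show how to test qubit versions of these constraints. Take operations $\mathcal C_1,\dots,\mathcal C_\nu$, each turning the system into a classical outcome $j$ and a qubit. Take positive semidefinite real $2\times2$ matrices $Y_0^{\ell j}$ and $Y_b^{\ell j}$, and numbers $\kappa_{\ell b}$, with
\begin{equation}
Y_0^{\ell j}+Y_b^{\ell j}\geqslant\kappa_{\ell b},\qquad\sum_{\ell=1}^\nu\kappa_{\ell b}=1
\label{eq:cond}
\end{equation}
for all values of the free indices. We claim that
\begin{equation}
1-J\leqslant y\equiv\sum_\ell\left(\av{Y_0^{\ell j}}_{\rm off}+\av{Y_b^{\ell j}}_{\rm on}\right),
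\label{eq:lemma}
\end{equation}
where the quantum expectations are taken after $\mathcal C_\ell$ and include the averages over $j$ and $b$.

Choose $\mu$ larger than the norms of all these matrices. For each such matrix $Y$, the difference $\mu-Y$ is a real combination of $1$, $\St_1$ and $\St_2$. Its expectation therefore has the form $h+\operatorname{Re}(az)$, with $h\geqslant0$ and $a$ complex. Its largest eigenvalue is $h+|a|\leqslant\mu$.

In each round, choose $x$ and $\ell$ uniformly and apply $\mathcal C_\ell$. After $j$ has appeared, toss a coin to store or discard the qubit. There are thus $4\nu$ equally likely options. Using the matrix $Y$ that matches the record, give the round the weight $f=h$ if the qubit is discarded, $f=a$ if $s=+1$, and $f=a^*$ if $s=-1$. Start the memory in $\ket D$ and finally measure $\St_2$ or $\St_1$ on it, to obtain
\begin{equation}
\Gamma_m=\av{f_1\cdots f_m\St_2}+i\av{f_1\cdots f_m\St_1}.
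\end{equation}
In quantum mechanics, storing multiplies the weighted $z$ of the memory by $(az+a^*z^*)/2$, and discarding multiplies it by $h$. Summing over the options gives
\begin{equation}
\Gamma_m=\left(\frac{2\nu\mu-y}{4\nu}\right)^m .
\label{eq:GQ}
\end{equation}

In an ontological model, fix the state at the start of a round and the seeds of that round. Let $F$ be any function of the next state with $|F|\leqslant1$, and sum $fF$ over the $4\nu$ options. For given $x$ and $\ell$, storing and discarding share the same $j$, so together they contribute at most $h+|a|\leqslant\mu$ in modulus. The total is at most $2\nu\mu$.

If the round is noninvasive, the two values of $x$ give the same $j$, the same $s$ and the same next state. Their weights then add before the modulus is taken. The four options with a given $\ell$ contribute at most $h_0+h_b+|a_0+a_b|$, where $b$ is the potential reading. This is the largest eigenvalue of $2\mu-Y_0^{\ell j}-Y_b^{\ell j}$, so by Eq.~\eqref{eq:cond} the total is at most $2\nu\mu-1$. Averaging over the seeds, and iterating backwards from the final measurement, gives
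\begin{equation}
|\Gamma_m|\leqslant\sqrt2\left(\frac{2\nu\mu-(1-J)}{4\nu}\right)^m .
\label{eq:GC}
\end{equation}
As in Mermin's inequality \cite{Mermin}, two exponential rates are being compared. Taking $m$th roots in Eqs.~\eqref{eq:GQ} and \eqref{eq:GC} and letting $m\to\infty$ proves Eq.~\eqref{eq:lemma}.

Case (a) now follows. The matrices in Eq.~\eqref{eq:dual} can be replaced by their real parts, which preserves the constraints and the objective. Equation \eqref{eq:lemma} with $\nu=1$ and no processing gives $1-J\leqslant\Omega$.

For the other cases we reduce to qubits by Jordan's lemma: two projectors are simultaneously block diagonal, with real blocks of size at most two. The same lemma is used for Bell tests \cite{Masanes}. Let $Y,Y'\geqslant0$ satisfy $G=Y+Y'\geqslant1$, and pick $0<\eta<1/\|G\|$. The operators
\begin{equation}
E_1=G^{-1/2}YG^{-1/2},\qquad E_2=\frac{G^{-1}-\eta}{1-\eta}
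\end{equation}
lie between 0 and 1. On a doubled space, define projectors
\begin{equation}
P_i=\begin{pmatrix}E_i&\sqrt{E_i(1-E_i)}\\ \sqrt{E_i(1-E_i)}&1-E_i\end{pmatrix}.
\end{equation}
Let $U$ embed the system as the first summand, so that $U^\dagger P_iU=E_i$. Put $Q=\eta+(1-\eta)P_2$ and
\begin{equation}
\begin{gathered}
W=Q^{1/2}UG^{1/2},\\
\tilde Y=Q^{-1/2}P_1Q^{-1/2},\qquad \tilde Y'=Q^{-1}-\tilde Y.
\end{gathered}
\end{equation}
Since $U^\dagger QU=G^{-1}$, the map $W$ is an isometry. Direct substitution gives $W^\dagger\tilde YW=Y$ and $W^\dagger\tilde Y'W=Y'$. Both $\tilde Y$ and $\tilde Y'$ are positive semidefinite, their sum is $Q^{-1}\geqslant1$, and they inherit the real blocks of $P_1$ and $P_2$. Applying $W$ and measuring the block index $j$ is therefore an operation of the required kind. Blocks of size one are treated as multiples of the qubit identity.

For each reading $\ell$, apply this construction to a feasible pair $(Y,Y')$ of the one-reading program \eqref{eq:dual} for $(\rho,\rho_\ell)$. Let $Y_0^{\ell j}$ and $Y_\ell^{\ell j}$ be the blocks of $\tilde Y$ and $\tilde Y'$, and set $Y_b^{\ell j}=0$ for $b\neq\ell$. Equation \eqref{eq:cond} holds with $\kappa_{\ell b}$ equal to 1 for $b=\ell$ and 0 otherwise. Taking infima in Eq.~\eqref{eq:lemma} gives, for all states and measurements,
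\begin{equation}
1-J\leqslant\sum_b\omega(\rho,\rho_b),
\label{eq:omega}
\end{equation}
where $\omega(\rho,\rho')$ is the largest trace of a $\sigma\geqslant0$ with $\sigma\leqslant\rho$ and $\sigma\leqslant\rho'$. With one reading the right side is $\Omega$, which proves (c). If $\rho$ is pure, each optimal $\sigma_b$ is a multiple of $\rho$, and their traces sum to at most 1. They are thus jointly feasible in Eq.~\eqref{eq:primal}, which proves (b).

Case (a) fixes the tolerance to noise. Suppose that the input is $\ket D$ and that every photon is depolarized to visibility $v$ after the position of the meter. Let $\St(\phi)=\St_2\cos\phi+\St_1\sin\phi$. The matrices $1-\St(0)$ and $1-\St(b\delta)$, each divided by $2-2\cos(\delta/2)$, are feasible in Eq.~\eqref{eq:dual}. Hence
\begin{equation}
J\geqslant1-\frac{1-v}{1-\cos(\delta/2)}.
\end{equation}
For $K=0.5445$ and $v=0.99$ this gives $J>0.75$, compared with $\Delta=0.08$.

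Case (c) extends the theorem of Ref.~\cite{PBR} to mixed states, within our sequential models. Let ``off'' and ``on'' select two preparations $\rho$ and $\rho'$, whose hidden states are drawn independently in each round. An optimal coupling of the two distributions makes $1-J$ equal to their overlap. The largest possible overlap is therefore exactly $\omega(\rho,\rho')$, which vanishes for distinct pure states.

Case (b) gives the invasiveness of an arbitrary measurement, described by completely positive maps $\mathcal E_b$. Let $q_b$ be the largest number such that $\mathcal E_b-q_b\,\mathrm{id}$ is completely positive. For an input maximally entangled with a reference, Choi's criterion \cite{Choi} gives $\omega(\rho,\rho_b)=q_b$. Every model therefore has
\begin{equation}
J\geqslant J_0\equiv1-\sum_bq_b .
\label{eq:instrument}
\end{equation}
One model achieves $J\leqslant J_0$ for all inputs at once: it prints $b$ and does nothing with probability $q_b$, and otherwise applies the remaining maps. Thus a device can be guaranteed noninvasive only to the extent that it ignores the system.

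Now take any two-outcome polarization measurement of strength $K=P(+|H)-P(+|V)>0$. Define its observable disturbance by $1-2\Delta=|\sum_b\bra H\mathcal E_b(\ket H\bra V)\ket V|$, in agreement with our earlier usage. Let $\alpha_b$ and $\beta_b$ be the probabilities that $\mathcal E_b-q_b\,\mathrm{id}$ assigns to $\ket H$ and $\ket V$. Each pair sums to $J_0$, and $\alpha_+-\beta_+=K$, so $K\leqslant J_0$. As in the usual visibility bound \cite{Englert}, we apply the Cauchy-Schwarz inequality first to the Kraus operators and then to the two readings:
\begin{equation}
J_0-2\Delta\leqslant\sum_b\sqrt{\alpha_b\beta_b}\leqslant\sqrt{J_0^2-K^2}.
\end{equation}
For $\Delta\leqslant K/2$ the left side is nonnegative, and squaring yields
\begin{equation}
J\geqslant\Delta+\frac{K^2}{4\Delta}.
\label{eq:tradeoff}
\end{equation}
Equality is reached by running the meter \eqref{eq:kraus} at strength $K/J$ with probability $J$, and printing a random sign otherwise. At $\Delta=K/2$ this is an occasional strong measurement, with $J=K$. At the smallest possible $\Delta$ it is the weak measurement itself, with $J=1$. The measurement that looks gentlest is the most invasive.

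These results have definite limits. The quantities $I$ and $J$ count how often the state changes, not how far it moves. An invasive classical device can reach $B_m=1$, so the nonclassical feature is the gap between $I$ and $\Delta$. Definite values alone cannot be refuted, since invasive models can always retain them \cite{Maroney}. The number of runs needed to estimate $B_m$ does not grow as $K$ falls, but the error per round must be well below $1/m$, and post-selected optical gates would require a fair-sampling assumption. The exact value \eqref{eq:exact} is asymptotic and rests on correlations that decay exponentially with $m$. Finally, for mixed inputs with several readings outside case (a), we have shown only that $\Omega\leqslant1-J_{\min}\leqslant\sum_b\omega(\rho,\rho_b)$. It remains open whether the first of these inequalities is always an equality.

\end{document}
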